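\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathds{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A short proof of linear response]{A short proof of Linear Response for
regularizing Markov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear response theorem of Galatolo and Giulietti
for perturbations of a mixing and regularizing Markov operator $L_0$. It
consists of one inequality, $\|g\|_1\le C\|g-L_0g\|_1$ for zero average $g$,
used twice. No exponential contraction, spectral theory or comparison of
perturbed and unperturbed iterates is needed. The same inequality shows that
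mixing can be weakened to uniqueness of the stationary density. We illustrate
this with a periodic system with additive noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long term averages of a random system are determined by its stationary
measures. Since the parameters of a model are seldom known exactly, and may be
changed on purpose, one wants to know how these measures depend on them. A
system has \emph{linear response} when this dependence is differentiable. The
effect of a small forcing can then be predicted, to first order, from the
unforced dynamics.

For deterministic systems this is a delicate property. Ruelle \cite{Ru}
established it for uniformly hyperbolic attractors, and the survey \cite{Ba}
describes both extensions and counterexamples. For random systems, Hairer and
Majda \cite{HM} gave a criterion suited to stochastic differential equations,
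and Bahsoun, Ruziboev and Saussol \cite{BRS} treated random compositions of
expanding and intermittent maps.

Galatolo and Giulietti \cite{GG} showed that additive noise can take the place
of hyperbolicity. Their applications, which include a model of the
Belousov--Zhabotinsky reaction, all derive from one theorem on Markov operators
\cite[Theorem 3]{GG}. Related statements were later proved for quadratic
response \cite{GS}, for compact operators on $L^2$ \cite{AFG} and for
nonautonomous systems \cite{GL}. The arguments in \cite{GG,GS,AFG} share a
plan. Mixing is first upgraded to exponential contraction, which yields the
resolvent. Statistical stability is proved separately, by comparing high
iterates of the perturbed and unperturbed operators. The fixed point equation
then gives the response.

In this paper we prove the theorem of \cite{GG}, under its original
assumptions, without the two preparatory steps. We use instead the inequality
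\begin{equation*}
\|g\|_1\le C\|g-L_0g\|_1\qquad\text{whenever }\int g\,dm=0,
\end{equation*}
whose proof takes four lines. The theorem concerns two objects, the series
$\sum_n L_0^ng$ and the difference quotient of the stationary densities. On a
block of the series $\Id-L_0$ telescopes, and on the difference quotient it is
given by the fixed point equation. So the inequality controls both. The
ingredients are classical, and our contribution is the observation that they
suffice. Remark \ref{rem:comparison} gives their sources and a comparison with
the closest proofs.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:main} contains the
setting and the statements. Section \ref{sec:proof} is the entire proof of the
theorem. The last two sections are complements: Section \ref{sec:nomix} removes
the mixing assumption, and Section \ref{sec:example} gives a system to which
this extension applies.

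\section{Main results}\label{sec:main}

\subsection{Linear Response for mixing and regularizing operators}

Let $BS$ be the space of finite signed Borel measures on $[0,1]$ and let $m$ be
Lebesgue measure. Absolutely continuous measures are identified with their
densities, so that $L^1\subset BS$. The space $BV\subset L^1$ of densities of
bounded variation has the norm $\|g\|_{BV}=\|g\|_1+\Var(g)$. We fix a normed
space $(B_w,\|\cdot\|_w)$, not necessarily complete, with
\begin{equation*}
L^1\subseteq B_w\subseteq BS,\qquad \|\cdot\|_w\le\|\cdot\|_1\ \text{ on }L^1.
\end{equation*}
The usual choices are $L^1$ itself and $BS$ with the Wasserstein--Kantorovich
norm.

\begin{definition}
The zero average spaces are
\begin{equation*}
V=\Big\{g\in L^1:\int g\,dm=0\Big\},\qquad
V_w=\{\mu\in B_w:\mu([0,1])=0\},
\end{equation*}
with the norms $\|\cdot\|_1$ and $\|\cdot\|_w$ respectively.
\end{definition}

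A Markov operator is a positive linear map $L:BS\to BS$ which preserves total
mass. We write $\Id$ for the identity and set
$R(z,L)g=\sum_{n\ge0}z^nL^ng$ when the series converges.

\begin{theorem}[Galatolo--Giulietti]\label{th:main}
Let $L_\delta$, $\delta\in[0,\overline\delta)$, be Markov operators with the
following properties.
\begin{itemize}
\item[(LR0)] Each $L_\delta$ fixes a probability density $f_\delta\in BV$, and
$\|f_\delta\|_{BV}\le M$ with $M$ independent of $\delta$.
\item[(LR1)] (mixing) $\|L_0^ng\|_1\to0$ for every $g\in V\cap BV$.
\item[(LR2)] (regularization) $L_0$ is continuous from $B_w$ to $L^1$ and from
$L^1$ to $BV$.
\item[(LR3)] (perturbation) For some $K\ge0$,
\begin{equation*}
\|L_\delta-L_0\|_{L^1\to B_w}\le K\delta,\qquad
\|L_\delta-L_0\|_{BV\to V}\le K\delta,
\end{equation*}
and, as $\delta\to0$, $\delta^{-1}(L_\delta-L_0)f_0$ converges in
$\|\cdot\|_w$ to some $\dot Lf_0\in V_w$.
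\end{itemize}
Then, for $|z|\le1$, the operator $R(z,L_0):V_w\to V_w$ is well defined,
continuous and inverse to $\Id-zL_0$, and
\begin{equation}\label{eq:response}
\lim_{\delta\to0}\left\|\frac{f_\delta-f_0}{\delta}
-R(1,L_0)\dot Lf_0\right\|_w=0.
\end{equation}
\end{theorem}

\begin{remark}
The statement in the arXiv version of \cite{GG} defines $\dot Lf_0$ with
$L_0-L_\delta$, while its proof uses $L_\delta-L_0$. We take the second sign,
which is the one that agrees with \eqref{eq:response}. No range of $z$ is
specified there, and the proof treats $z=1$. The statement above also gives the
continuity of $(z\Id-L_0)^{-1}=z^{-1}R(1/z,L_0)$ on $V_w$ for $|z|\ge1$.
\end{remark}

\subsection{Linear Response without mixing}

Consider the following consequence of (LR1) and (LR2).
\begin{itemize}
\item[(U)] $f_0$ is the only probability density fixed by $L_0$.
\end{itemize}
This condition is necessary for $\Id-L_0$ to be injective on $V_w$. It turns
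out to be enough for the response formula, and one of the two bounds in (LR3)
can be dropped as well.

\begin{proposition}\label{prop:nomix}
Assume (LR0), (U), (LR2), and (LR3) without the bound on
$\|L_\delta-L_0\|_{BV\to V}$. Then $\Id-L_0$ has a continuous inverse on $V_w$,
and \eqref{eq:response} holds with this inverse in place of $R(1,L_0)$.
\end{proposition}

\begin{remark}\label{rem:comparison}
Let us compare our argument with the closest ones we know. In \cite{GG} an
$\varepsilon$-net argument shows that an iterate of $L_0$ contracts $V$, and an
exponential rate is deduced. Then $L_\delta^N-L_0^N$ is expanded as a sum, and
a double limit in $N$ and $\delta$ gives $\|f_\delta-f_0\|_1\to0$. The proof of
\cite[Theorem 1]{GS} keeps this second step. It takes uniform convergence to
equilibrium and the boundedness of the resolvent as assumptions, which are
verified separately, again through an $\varepsilon$-net. In
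\cite[Theorem 2.2]{AFG} the exponential rate comes from the spectral theory of
compact operators, and stability from a comparison of iterates. That result
requires the perturbation to be small in a single operator norm, which (LR3)
does not provide. In our proof Lemma \ref{lem:key} replaces all these steps,
and $L_\delta$ is never iterated.

The ideas we use have the following sources. The proof of Lemma \ref{lem:key}
is the opening argument of Riesz's theory of compact operators \cite{Ri}. The
fact that the Neumann series of a compact operator converges as soon as its
terms tend to zero is due to Suzuki \cite{Su}. The identity
\eqref{eq:identity} is the one used in \cite{GG}. Reading a Lipschitz bound
directly from it is standard for Markov chains, where aperiodicity is known to
be unnecessary \cite{Sc,Ka}. The same is done in the proof of
\cite[Theorem 2.3]{HM}, where a spectral gap is assumed. We do not rely on any
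of these results below.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The only tool we need is Helly's theorem: a bounded sequence in $BV$ has a
subsequence converging in $L^1$.\footnote{Replacing $g$ by its averages on $k$
equal subintervals moves it by at most $\Var(g)/k$ in $L^1$, and sends a bounded
set to a bounded subset of a $k$-dimensional space. Hence bounded subsets of
$BV$ are totally bounded in $L^1$.}

Fix $|z|\le1$ and put $L=zL_0$. (If $z$ is not real, complexify the spaces. The
response formula uses only $z=1$.) By (LR2) and conservation of mass, $L$ maps
$V_w$ into $V$ and $V$ into $V\cap BV$. Thus (LR1), applied to $L^2g$, gives
\begin{equation}\label{eq:mix}
\|L^ng\|_1\to0\qquad\text{for every }g\in V_w.
\end{equation}

\begin{lemma}\label{lem:key}
There is $C$ such that $\|g\|_1\le C\|g-Lg\|_1$ for all $g\in V$.
\end{lemma}

\begin{proof}
Otherwise there are $g_k\in V$ with $\|g_k\|_1=1$ and $\|g_k-Lg_k\|_1\to0$. By
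(LR2) the sequence $Lg_k$ is bounded in $BV$, so along a subsequence it
converges in $L^1$ to some $g$. Then $g_k\to g$ as well. Hence $g\in V$,
$\|g\|_1=1$ and, as $L$ is continuous on $L^1$, $Lg=g$. This contradicts
\eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The resolvent.} Let $g\in V_w$ and $1\le p<q$. The sum
$\sum_{n=p}^{q-1}L^ng$ belongs to $V$, so Lemma \ref{lem:key} gives
\begin{equation*}
\Big\|\sum_{n=p}^{q-1}L^ng\Big\|_1\le C\|L^pg-L^qg\|_1.
\end{equation*}
By \eqref{eq:mix} and Cauchy's criterion, $\sum_{n\ge1}L^ng$ converges in the
Banach space $V$, and therefore in $V_w$. So $R=R(z,L_0)$ is defined on $V_w$.
Taking $p=1$ and $q\to\infty$, we get
\begin{equation*}
\|Rg\|_w\le\|g\|_w+C\|Lg\|_1\le(1+CA)\|g\|_w,
\qquad A=\|L_0\|_{B_w\to L^1}.
\end{equation*}
Since $L$ is continuous on $V_w$, both $R(\Id-L)g$ and $(\Id-L)Rg$ are equal to
$\lim_n(g-L^ng)=g$.

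\emph{The response.} Take $z=1$. Put $u_\delta=(f_\delta-f_0)/\delta\in V$ and
$D_\delta=(L_\delta-L_0)/\delta$. From $L_\delta f_\delta=f_\delta$ and
$L_0f_0=f_0$ we have
\begin{equation}\label{eq:identity}
(\Id-L_0)u_\delta=D_\delta f_\delta=D_\delta f_0+(L_\delta-L_0)u_\delta.
\end{equation}
By (LR0) and (LR3), $\|D_\delta f_\delta\|_1\le KM$, so Lemma \ref{lem:key}
gives $\|u_\delta\|_1\le CKM$. By (LR3) again, the last term of
\eqref{eq:identity} then has weak norm at most $CK^2M\delta$. Applying $R$ to
\eqref{eq:identity}, we conclude that
\begin{equation}\label{eq:error}
\|u_\delta-R\dot Lf_0\|_w\le
(1+CA)\big(\|D_\delta f_0-\dot Lf_0\|_w+CK^2M\delta\big),
\end{equation}
which tends to $0$ with $\delta$.
\end{proof}

\begin{remark}
In \eqref{eq:error} one may write $\|f_\delta\|_{BV}$ instead of $M$. The proof
thus also covers the weaker form $\|f_\delta\|_{BV}=o(\delta^{-1})$ of (LR0)
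mentioned in \cite{GG}. Moreover, $|z|\le1$ was used only to obtain
\eqref{eq:mix}. By (LR2), \eqref{eq:mix} holds for every $z$ at which the series
$R(z,L_0)$ converges on all of $V_w$, so the sum is continuous for every such
$z$.
\end{remark}

\begin{remark}
Like the constants in \cite{GG}, $C$ comes from compactness and is not
explicit. It becomes explicit if a bound $\|L_0^N\|_{V\to V}\le\theta<1$ is
known, for instance from a certified computation as in \cite{PLN}. Indeed, for
$g\in V$ we then have
$(1-\theta)\|g\|_1\le\|g-L_0^Ng\|_1\le N\|g-L_0g\|_1$, so \eqref{eq:error} holds
with $C=N/(1-\theta)$.
\end{remark}

\section{Systems without mixing and proof of Proposition \ref{prop:nomix}}
\label{sec:nomix}

Without mixing the series $R(1,L_0)$ may diverge, so we apply Lemma
\ref{lem:key} to Ces\`aro averages instead. We first recall a standard fact: if
$g\in L^1$ is fixed by $L_0$, then so are its positive and negative parts
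$g^\pm$. Indeed, positivity gives $L_0g^\pm\ge g^\pm$, and the two sides have the
same integral.

\begin{proof}[Proof of Proposition \ref{prop:nomix}]
If $g\in V$ is fixed by $L_0$, then $g^+$ and $g^-$ are fixed and have equal
mass, so (U) forces $g=0$. The proof of Lemma \ref{lem:key} used
\eqref{eq:mix} only to exclude a nonzero fixed point in $V$. Hence the lemma
holds for $L=L_0$, and $\Id-L_0:V\to V$ is injective with closed range.

For $g\in V$ let $a_N=\frac1N\sum_{n=0}^{N-1}L_0^ng$. Then $g-a_N$ lies in this
range, because each $g-L_0^ng$ does. By the lemma,
\begin{equation*}
\|a_N\|_1\le\frac CN\|g-L_0^Ng\|_1\le\frac{2C}N\|g\|_1\to0,
\end{equation*}
so $g$ lies in the range too. Thus $\Id-L_0$ has an inverse $Q$ on $V$, of norm
at most $C$. The operator $R=\Id+QL_0$ is then a two-sided inverse of $\Id-L_0$
on $V_w$, of norm at most $1+CA$.

By \eqref{eq:identity}, $u_\delta=RD_\delta f_\delta$. As $\|f_\delta\|_1=1$, this
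gives $\|f_\delta-f_0\|_w\le(1+CA)K\delta$. So $f_0$ is the only possible limit
point of $f_\delta$ in $L^1$ as $\delta\to0$. By (LR0) and Helly's theorem it
follows that $\|f_\delta-f_0\|_1\to0$. Therefore
\begin{equation*}
\|D_\delta f_\delta-\dot Lf_0\|_w\le
K\|f_\delta-f_0\|_1+\|D_\delta f_0-\dot Lf_0\|_w\to0,
\end{equation*}
and applying $R$ gives the response formula.
\end{proof}

\section{An example of application}\label{sec:example}

The assumptions of Theorem \ref{th:main} are checked in \cite{GG} for several
classes of maps with additive noise, and we do not repeat this. We describe a
system of the same kind which is not mixing. Let
\begin{equation*}
T(x)=\begin{cases}
x/4+11/16, & 0\le x<1/2,\\
x/4+1/16, & 1/2\le x\le1,
\end{cases}
\qquad \rho=4\cdot1_{[-1/8,1/8]}.
\end{equation*}
For $0\le\delta<1/16$ consider $x_{n+1}=T(x_n)+\delta+\omega_n$, where the
$\omega_n$ are independent with density $\rho$. The transfer operator is
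\begin{equation*}
L_\delta\mu(y)=\int\rho(y-T(x)-\delta)\,d\mu(x).
\end{equation*}
The process stays in $[0,1]$ and alternates between its two halves. Thus (LR1)
fails for $g=1_{[0,1/2)}-1_{[1/2,1]}$.

Take $B_w=L^1$. Since $\rho$ has variation $8$ on $\mathbb R$, we have
$\|L_\delta\|_{L^1\to BV}\le9$ and $\|L_\delta-L_0\|_{L^1\to L^1}\le8\delta$. By
Helly's theorem the averages $\frac1N\sum_{n=1}^NL_\delta^nm$ have a limit point
$f_\delta$ in $L^1$. It is a fixed probability density, so
$\|f_\delta\|_{BV}\le9$. The pushforward $h=T_*f_0$ belongs to $L^1$, so
$f_0(y)=4\int_{y-1/8}^{y+1/8}h\,dm$ is absolutely continuous on $\mathbb R$ and
supported in $[1/16,15/16]$. As $L_\delta f_0=f_0(\cdot-\delta)$, we get
$\dot Lf_0=-f_0'\in V$, with convergence in $L^1$. This proves (LR0), (LR2) and
(LR3).

It remains to check (U). A probability density fixed by $L_0$ gives mass $1/2$
to $[0,1/2)$. Since $\rho(y-T(x))=4$ for $x<1/2$ and $y\in[11/16,13/16]$, such a
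density is at least $2$ on $[11/16,13/16]$. If there were two of them, the
normalized positive and negative parts of their difference would be mutually
singular fixed densities, which this lower bound excludes. Proposition
\ref{prop:nomix} now gives
\begin{equation*}
\lim_{\delta\to0}\left\|\frac{f_\delta-f_0}{\delta}
+(\Id-L_0)^{-1}f_0'\right\|_1=0.
\end{equation*}

\end{document}
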